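# Hund's Rule Pairing of f Electrons from Infinite On-Site Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair vertex of an f shell is calculated in two controlled limits, with an infinite monopole repulsion and no bubble summation. For a metal fluctuating between f¹ and f², at leading order in the inverse number of flavors, the Hund's rule channel has the lowest vertex at every valence. This channel is J=4 in JJ coupling and L=5, S=1 in LS coupling. It is attractive whenever the f count exceeds 3/2 (JJ) or 71/49 (LS). It is the only attractive channel in the f² Kondo limit, while every channel repels in the f¹ limit. At the physical degeneracies, a strong coupling expansion of the f² Kondo lattice shows that two carriers bind with L=5, S=1 on the square lattice, and that J=4 carriers attract on lattices with eight or more neighbors. No magnetic instability is involved.

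PACS numbers: 74.20.-z, 74.70.Tx

Norman [1] proposed that heavy fermions pair on site, in the state which Hund's rules select for two f electrons. His evidence was a numerical sum of bubble and ladder diagrams. The bubble was an adjustable number, placed at 0.92 of its critical value, and the repulsion $E_0$ was subtracted as a zero of energy. No small parameter controls that sum. He also noted that an Anderson lattice theory with the multiplets built into the ground state had not been worked out. This paper gives such a theory, on the f¹ side of f² and in the f² Kondo limit. The pair state of Ref. [1] is obtained without the adjustable bubble or the subtraction, and by a different mechanism.

The first section reviews later work. The second defines the model and its vertex. The third solves the metallic problem for many flavors. The fourth treats lattices, including those with the physical degeneracy. The last lists what remains open.

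## I. Introduction

Fluctuation exchange theories have since been extended to general multipoles and to vertex corrections [2]. They remain partial summations, and the simpler mean field form of Hund's pairing needs an attractive bare channel [3]. Triplet attraction at large repulsion has been found in two and three orbital models, by dynamical mean field numerics and by a half-filled two-site calculation [4]. For f² ions, there are numerical renormalization group results for two Kramers doublets [5], a downfolding to local attractions [6], and a mean field Hund's-Kondo theory [7].

The closest exact results come from Ward identities. They fix the local vertex in half-filled Hund's shells [8], and they force an attractive channel in an impurity model of twisted bilayer graphene [9]. They work when enough conserved quantities are frozen. For an f² ion only the charge is frozen, which gives one relation among three (JJ) or seven (LS) amplitudes.

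Large degeneracy methods have given intersite pairing for f¹ lattices [10] and the singlet ground state of an ion with two magnetic configurations [11,12]. Strong coupling expansions have given pairing from repulsion in other models, most recently with an anti-Hund's coupling [13]. We know of no controlled calculation of the sign of the vertex in the J=4 or L=5 channel. Two are given here. In both, the sign depends on how small a fraction of the two-electron states the ground multiplet occupies.

## II. General Formalism

Consider a shell of angular momentum $j$, with $d=2j+1$ orbitals and $M$ flavors, and let $N=dM$:

$$H=\sum\epsilon_k c^\dagger_{k\mu r}c_{k\mu r}+\epsilon_f n+\tfrac12\sum V^{abce}f^\dagger_{ar}f^\dagger_{bs}f_{es}f_{cr}+v\sum(f^\dagger_{\mu r}c_{k\mu r}+{\rm h.c.}).\tag{1}$$

Here $V$ is the Slater Coulomb matrix and $r,s$ are flavors. The LS problem has $j=3$, with spin as the flavor, so physically $M=2$ and $J$ below means $L$. The JJ problem has $j=5/2$ and physically $M=1$. The band is flat and wide, with density of states $\rho$.

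Let $O_{KQ}$ be orthonormal one-electron tensor operators. The operator $\Omega_K=d\sum_QO^\dagger_{KQ}\otimes O_{KQ}$ has the eigenvalue $(2K+1)r_{JK}$ on pairs of total $J$, where

$$r_{JK}=(-1)^{2j+J}d\begin{Bmatrix}j&j&J\\ j&j&K\end{Bmatrix},\qquad \sum_K(2K+1)r_{JK}r_{J'K}=\frac{d^2\delta_{JJ'}}{2J+1}.\tag{2}$$

These coefficients satisfy $|r_{JK}|\le1$, and are listed in Tables 1 and 2.

The lowest two-electron level has $J_0=2j-1$. For $j=3$ this is Hund's rule. For $j=5/2$ the levels are $F^0+\frac8{35}F^2r_{J2}+\frac2{21}F^4r_{J4}$, so J=4 is lowest because $F^4<F^2$. The level is orbitally antisymmetric and hence flavor symmetric, which in the LS case means S=1.

Let $P$ be its orbital projector. Define

$$w=\frac{2J_0+1}{d^2},\qquad r_K=r_{J_0K},\qquad m_K=(2K+1)r_K^2 ,$$

so that $w=1/4$ (JJ) or $11/49$ (LS). Eq. 2 gives

$$P=w\sum_Kr_K\Omega_K,\qquad\sum_{K\ge1}m_K=\frac1w-1.\tag{3}$$

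The map $\Phi(X)={\rm Tr}_2[P(1\otimes X)]/wd$ therefore has the eigenvalue $r_K$ on tensors of rank $K$. Note that $r_0=1$, and $r_K<1$ otherwise.

We send $F^0$ to infinity with the f¹–f² separation fixed, which removes f⁰ and f³. We keep only the ground multiplet of f², since the splittings in uranium are tenths of an eV and the Kondo scale is about 5 meV [1]. The energy of f² is set to zero and that of f¹ to $\Delta$.

Now let $M\to\infty$ at fixed $g=N\rho v^2$ [11]. Moving an electron from the Fermi sea into the shell carries a free flavor sum and is of order one. Moving an f electron into an empty band state carries no such sum and costs a factor $1/M$. The operators $b^\dagger_{\mu\nu}(\epsilon)=M^{-1/2}\sum_rf^\dagger_{\mu r}c_{\nu r}(-\epsilon)$ become bosons, where $\epsilon>0$ is the hole energy. The hybridization becomes $\sqrt{g/d}\sum_\mu\int d\epsilon\,(b^\dagger_{\mu\mu}+b_{\mu\mu})$.

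To find the vertex, add two electrons of different flavor at the Fermi level. At leading order they are distinguishable from each other and from the electrons in the bosons. Let $A_i^\dagger$ put electron $i$ into the shell. Let $|0\rangle$ be the ground state, $E$ its energy, and $R=(H-E)^{-1}$ with $|0\rangle$ omitted. Each electron has the scattering amplitude $-v^2G$, where

$$G=\langle ARA^\dagger\rangle,\qquad G'=\langle AR^2A^\dagger\rangle .$$

Their interaction is $v^4\Gamma$, the cross term of fourth order perturbation theory:

$$\Gamma=-\Theta^\dagger R\,\Theta-\langle\Lambda_1R\Lambda_2+\Lambda_2R\Lambda_1\rangle+2GG',\tag{4}$$

$$\Theta=(A_2^\dagger RA_1^\dagger+A_1^\dagger RA_2^\dagger)|0\rangle,\qquad\Lambda_i=A_iRA_i^\dagger .$$

Higher orders in $v$ are smaller by $1/M$, while $g$ is kept to all orders. The quasiparticle density of states per orbital and flavor is $\rho v^2G'$. The usual dimensionless quasiparticle interaction $u_J$ is then given by $Nu_J=g\Gamma_J/G'$.

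## III. f Electrons

We first need the ground state, which is of the known type [11,12]. Put $\gamma=gw$. With one added electron in the shell, the inverse f¹ propagator at energy $-x$ is

$$\Delta+x-\gamma\int\frac{d\epsilon}{x+\epsilon}=x-T_0+\gamma\ln\frac{x}{T_0}.\tag{5}$$

This defines the scale $T_0$. Write $E=-\delta$, and let $h(\epsilon)$ be Eq. 5 at $x=\delta+\epsilon$. Eliminating the two-boson amplitude, $H-E$ acts on one-boson states of rank $K$ as $L_{r_K}$, where

$$L_r=h-r\gamma C,\qquad(C\psi)(\epsilon)=\int_0^\infty\frac{\psi(\epsilon')\,d\epsilon'}{\delta+\epsilon+\epsilon'}.\tag{6}$$

The operator $C$ is positive, since its kernel is $\int_0^\infty dx\,e^{-x(\delta+\epsilon+\epsilon')}$. The ground state therefore has $K=0$. Its one-boson amplitude $\sqrt g\,\psi$ obeys the Källén-Pauli equation [14], $h\psi=\gamma C\psi$.

The state is bound, $\delta>T_0$. Indeed, as $\delta\to T_0$ the integral of $1/h$ diverges at $\epsilon=0$, and the trial function $1/h$ on a finite interval makes $L_1$ negative. Since the kernel is pointwise positive, $\psi>0$, and it decays as $\epsilon^{-2}$. Since $L_1\ge0$, the spectrum of $\gamma h^{-1/2}Ch^{-1/2}$ lies in $[0,1]$.

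The weights of f¹ and f² are

$$n_1=g\int\psi^2,\qquad n_2=\frac{g\gamma}2\iint\frac{[\psi(\epsilon)+\psi(\epsilon')]^2}{(\delta+\epsilon+\epsilon')^2}\le\frac{2\gamma}{\delta}n_1,\tag{7}$$

and the f count is $n_f=1+n_2$.

We now evaluate Eq. 4. The state $RA^\dagger|0\rangle$ has an f¹ amplitude $\phi$ and an f² amplitude $\sqrt g\,y(\epsilon)$. They obey

$$(\Delta+\delta)\phi+\gamma\int y=0,\qquad(\delta+\epsilon)y+\phi=\psi .$$

Comparison with $h\psi=\gamma C\psi$ at $\epsilon=0$ gives $\phi=-\psi_0$, where $\psi_0=\psi(0)$. Thus

$$y=\frac{\psi+\psi_0}{\delta+\epsilon},\qquad G'=\psi_0^2+\gamma\int y^2\ \ge\ \psi_0^2\Big(1+\frac\gamma\delta\Big).\tag{8}$$

Only the f¹ component can accept the second electron, so the first term of Eq. 4 is $-4\psi_0^2P/\delta$. By Eq. 3, $\Lambda|0\rangle$ is the one-boson state $w\sqrt{gd}\;y\sum_{KQ}r_K\,O^\dagger_{KQ}\otimes O_{KQ}$. The first factor acts on the added electron and the second labels the boson. The $K\ge1$ part of the second term of Eq. 4 is then

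$$-2w\gamma\sum_{K\ge1}r_K^2\,\langle y|L_{r_K}^{-1}|y\rangle\,\Omega_K .$$

Everything else in Eq. 4 is independent of $J$.

That constant is fixed by a Ward identity. Raising the Fermi level by $\mu_0$ adds $N\rho\mu_0$ electrons, and the energy changes by

$$-gG\mu_0+\tfrac12(g^2\bar\Gamma-gG')\mu_0^2,\qquad\bar\Gamma={\rm Tr}\,\Gamma/d^2 .$$

Measuring the holes from the new Fermi level shows that the new energy is also $E(\Delta+\mu_0)-2\mu_0$. Hence

$$\frac{g\bar\Gamma}{G'}=1-X_c,\qquad X_c=\frac{\chi_c}{gG'},\qquad\chi_c=-\frac{\partial^2E}{\partial\Delta^2}\ge0 .$$

Collecting terms gives the vertex at every valence:

$$\boxed{Nu_J=1-X_c+\alpha-\frac\alpha w\,\delta_{JJ_0}-\sum_{K\ge1}m_Kr_{JK}\,\beta(r_K)}\tag{9}$$

$$\alpha=\frac{4\gamma\psi_0^2}{\delta G'},\qquad\beta(r)=\frac{2\gamma^2}{G'}\langle y|L_r^{-1}|y\rangle .$$

The $\alpha$ terms describe the pair passing through the atomic multiplet. The $\beta$ terms describe exchange of multipole fluctuations.

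Its sign can be found without solving for $\psi$. By the spectral theorem, $\beta(r)=\int d\nu(\lambda)/(1-r\lambda)$ for a positive measure $\nu$ on $[0,1]$. Therefore, for $-1\le r<1$,

$$r\beta(r)\ge-\beta(-1),\qquad\beta(r)\le\frac{2\beta(-1)}{1-r}.\tag{10}$$

So only $\beta(-1)$ is needed. Differentiate $h\psi=\gamma C\psi$, use $\partial h=1+\gamma/(\delta+\epsilon)$, and integrate by parts. The result is

$$L_{-1}\,\partial\psi=-\psi-\gamma y.\tag{11}$$

Using this twice,

$$\gamma^2\langle y|L_{-1}^{-1}|y\rangle=-\gamma\int y\,\partial\psi+\int\psi\,\partial\psi+\langle\psi|L_{-1}^{-1}|\psi\rangle .$$

Here $\int\psi\,\partial\psi=-\psi_0^2/2$ and $-\int y\,\partial\psi=2\psi_0^2/\delta-\frac12\int y^2$. Consequently

$$\alpha-\beta(-1)=1-\frac2{G'}\langle\psi|L_{-1}^{-1}|\psi\rangle.\tag{12}$$

Now $h\psi=\gamma C\psi$ is decreasing, and $h\ge h_0+\epsilon$ with $h_0=h(0)$. Thus $\psi\le\psi_0h_0/(h_0+\epsilon)$. Since $L_{-1}\ge h$,

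$$2\langle\psi|L_{-1}^{-1}|\psi\rangle\le2\psi_0^2h_0^2\int\frac{d\epsilon}{(h_0+\epsilon)^3}=\psi_0^2 .$$

Eqs. 7, 8 and 12 then give

$$\alpha-\beta(-1)\ \ge\ \frac\gamma{\delta+\gamma}\ \ge\ \frac{n_f-1}{3-n_f}.\tag{13}$$

For $J=J_0$, Eq. 9 reads $Nu_{J_0}=1-X_c-\sum_{K\ge1}m_K[\alpha+r_K\beta(r_K)]$. Applying Eqs. 3, 10 and 13,

$$\boxed{Nu_{J_0}\le-\frac{n_f-1-2w}{w\,(3-n_f)}}\tag{14}$$

**The Hund's rule channel is attractive whenever $n_f>1+2w$.** This threshold is 3/2 for J=4 and 71/49 for L=5, S=1.

We next compare channels. Put $\sigma_K=m_K/(1-r_K)$, listed in Table 2, and define the sums over $K\ge1$

$$S^-=\sum_{r_K<0}\sigma_K|r_K|,\qquad S_J^+=\sum_K\sigma_K\max(r_{JK},0).$$

Table 2 gives $S^-=0.899$ (JJ) and $0.964$ (LS). Schwarz's inequality and Eq. 2 give

$$(S_J^+)^2\le\Big(\frac{d^2}{2J+1}-1\Big)\sum_{K\ge1}\frac{\sigma_K^2}{2K+1}.$$

The last sum is 0.285 (JJ) or 0.316 (LS). Thus $S_J^+<1.4$ for $J\ge2$ (JJ) and for $J\ge3$ (LS). For the remaining $J$, both $r_{J1}$ and $r_{J3}$ are negative, except that $r_{23}=1/6$ for $j=3$. Bounding the other coefficients by one gives $S_J^+<1.34$. So $S_J^+<1.4$ in every case.

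Eq. 8 implies $\alpha\le4\gamma/(\delta+\gamma)$, so Eq. 13 implies $\beta(-1)\le3\alpha/4$. With Eq. 10, for $J\ne J_0$,

$$N(u_J-u_{J_0})\ge\alpha\Big[\frac1w-\frac32(S_J^++S^-)\Big]>0.4\,\alpha.\tag{15}$$

**The Hund's rule channel is the lowest at every valence.**

The two integer valence limits require a bound on $\chi_c$. The $K=0$ problem is that of two free bosons, each with a single bound level $-T_0$, from which one basis state (f⁰) has been deleted. The free spectrum consists of $-2T_0$ and a continuum starting at $-T_0$. Deleting a state cannot lower any level. Therefore

$$\delta\le2T_0,\qquad\chi_c\le\frac{2n_1n_2}{\delta-T_0}.\tag{16}$$

Consider first the f¹ limit, $\gamma/T_0\to0$, where $n_2$ and $\alpha$ vanish. The bound on $\psi$ gives $n_1\le g\psi_0^2h_0$. Concavity of Eq. 5 and $\delta\le2T_0$ give $h_0\le2(\delta-T_0)(1+\gamma/\delta)$. Eqs. 8 and 16 then yield $X_c\le4n_2$. Thus $Nu_J\to1$ for every $J$, and **all channels repel**.

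In the f² Kondo limit, $\gamma/T_0\to\infty$, only the logarithm in Eq. 5 survives. Substitution verifies the solution

$$\delta=2T_0,\qquad\psi=T_0\,y=\frac{\psi_0T_0}{T_0+\epsilon}.$$

It gives $\alpha=2$ and $gG'=2/T_0$, and Eq. 16 gives $X_c\to0$. The identity $L_{-1}(T_0+\epsilon)^{-2}=\gamma/[T_0(T_0+\epsilon)]$ gives $\beta(-1)=1$.

The eigenvector $h^{1/2}\psi$ contributes the mass $1/\ln2$ to $\nu$ at $\lambda=1$. On the rest of $\nu$ we use $1/(1-r\lambda)\ge1/(1+\lambda)$. Then

$$Nu_J=3-\frac2w\delta_{JJ_0}-\sum_{K\ge1}m_Kr_{JK}\beta(r_K),\qquad\frac{1}{(1-r)\ln2}+1-\frac1{2\ln2}\le\beta(r)\le\frac2{1-r}.\tag{17}$$

Inserting the tabulated coefficients gives the following intervals.

| Channel | $Nu$ lies in |
|---|---|
| J=4 | $[-3.36,\,-3.21]$ |
| J=2 | $[2.28,\,2.41]$ |
| J=0 | $[2.85,\,3.20]$ |
| L=5, S=1 | $[-4.26,\,-4.08]$ |

For every $J\ne J_0$ in either scheme, $Nu_J\ge3-2S_J^+>0$. **In the f² limit, the Hund's rule channel is the only attractive one.**

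Two checks can be made. Without multiplets ($w=1$, $r_{K\ge1}=0$), Eq. 17 gives $Nu=1$, the large $N$ form of the SU(N) Kondo value $1/(N-1)$ [8]. For $d=2$ with a singlet ground multiplet ($r_1=-1$), the Fermi liquid spin enhancement factor is $1+\alpha r_1+r_1^2\beta(r_1)=0$, as it must be for a nonmagnetic ion.

The mechanism differs from that of Ref. [1]. For J=4, fluctuation exchange contributes about $+1.7$ to $Nu$ and so opposes pairing. The attraction comes entirely from the term $-2/w=-8$.

The orbital Hund's rule is also essential. If only the spin rule is imposed ($d=2$, $w=3/4$, $r_1=1/3$, with orbitals as the flavors), the triplet has $Nu=1/3-\beta(1/3)/9$. This is positive, because $\nu$ is not concentrated at $\lambda=1$ and so $\beta(1/3)<3$.

Finally, an excited multiplet at energy $E_J$ adds terms to $h$, $C$ and $y$ whose denominators contain $E_J$. At fixed $T_0$ these vanish as $E_J\to\infty$. Since $L_{r_K}$ is bounded away from zero for $K\ge1$, the strict inequalities above persist for sufficiently large finite splittings.

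## IV. Application to Lattices

Place the shell on every site of a lattice, with an isotropic local hybridization function. This assumption is the counterpart of the orbital independent bubble of Ref. [1].

A diagram linking two sites needs two extra conduction lines and gains at most one flavor sum. It is smaller by $Mv^4\sim1/M$, so the on-site approximation is exact at leading order. The Cooper kernel is

$$\sum_J\Gamma_J\sum_{m,i}\mathcal A^{Jmi*}_{k'}\mathcal A^{Jmi}_k,\tag{18}$$

where $\mathcal A_k^{Jmi}$ projects the hybridization amplitudes of $k$ and $-k$ at site $i$ onto $|Jm\rangle$. This has the form of Eq. 19 of Ref. [1], with its coefficients now calculated.

Take flavor symmetric JJ pairs and $n_f>3/2$. Suppose some J=4 form factor is linearly independent of those with J=0 and 2 on the Fermi surface. A gap function orthogonal to the latter then has negative energy, and there is a Cooper instability. At a hexagonal site such as that of UPt₃, the $m=\pm3$ pairs belong to representations absent from J=0 and 2. It is therefore enough that their form factors do not vanish identically.

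We now turn to a second limit, which allows the physical value of $M$. Let $\mu$ run over all $N$ states, and consider the f² Kondo lattice

$$H=-I\sum_i\mathcal PB_i^\dagger B_i\mathcal P-t\sum_{\langle ij\rangle\mu}(c^\dagger_{i\mu}c_{j\mu}+{\rm h.c.}),\qquad B=\sum_\mu c^\dagger_\mu f_\mu,\qquad 0<t\ll I.\tag{19}$$

The projector $\mathcal P$ is $P$ times the flavor symmetrizer, and has dimension $\mathcal D=(2J_0+1)M(M+1)/2$. The exchange arises from virtual f¹ states. Virtual f³ states, with their splittings neglected, give the same operator up to a chemical potential, because $[B,B^\dagger]=n_c-n_f$.

Consider a site with $q$ holes in its conduction shell. The nonzero spectrum of $\mathcal PB^\dagger B\mathcal P$ is that of $B\mathcal PB^\dagger$ acting on f¹ with $q-1$ holes. Anticommuting the conduction operators gives

$$B\mathcal PB^\dagger=s\,(1+\Phi_1+\dots+\Phi_{q-1}),\qquad s=2\mathcal D/N.\tag{20}$$

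Here $\Phi_l$ is the map $\Phi$, formed with $\mathcal P$ and normalized to $\Phi(1)=1$, acting on the f electron and hole $l$. Its eigenvalues are $r_K$ and, for $M>1$, $r_K/(M+1)$. It equals one only on the singlet.

The site energy is therefore at least $-qT_0$, where now $T_0=sI$. Equality holds for

- a singlet $|S\rangle$ with $q=2$;
- $N$ one-carrier states $|\mu\rangle=s^{-1/2}\mathcal PB^\dagger f_\mu^\dagger|{\rm full}\rangle$ with $q=1$, where $|{\rm full}\rangle$ has a full conduction shell and an empty f shell;
- the $\mathcal D$ pair states $|p\rangle$ with $q=0$.

Equality fails for $q\ge3$, since one electron cannot be in a singlet with two holes at once. The insulator is the product of the $|S\rangle$, and two carriers added to it have no interaction at $t=0$.

The operator $c^\dagger$ maps these lowest states into one another:

$$c^\dagger_\mu|S\rangle=\sqrt{2/N}\,|\mu\rangle,\qquad\langle p|c^\dagger_\nu|\mu\rangle=s^{-1/2}\langle p|\nu\mu\rangle,$$

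where $|\nu\mu\rangle$ is a normalized determinant. At first order in $t$, carriers hop with amplitude $t_1=2t/N$. Only pairs in $\mathcal P$ can share a site. For them, a hop into or out of double occupancy is multiplied by $\eta$, where

$$\eta^2=\frac{N^2}{4\mathcal D}.\tag{21}$$

This is correlated hopping of the kind studied by Hirsch and Marsiglio [15]. As $M\to\infty$, the condition $\eta>1$ becomes $w<1/2$, which is the condition from Eq. 14 at $n_f=2$.

Rescaling the on-site amplitude by $\eta$ turns the two-carrier equation into that of a contact potential $(1-\eta^{-2})E$, with $E$ measured from the band center. This is attractive at the band bottom if $\eta>1$. On the square lattice a bound state satisfies

$$(1-\eta^{-2})\,\frac2\pi\,\mathbf K(8t_1/|E|)=1,\tag{22}$$

where $\mathbf K$ is the complete elliptic integral. Since $\mathbf K$ diverges at the band edge, a solution exists exactly when $\eta>1$.

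**For the physical LS shell, $\eta^2=49/33$, so two carriers bind with L=5, S=1.** The binding energy is about $0.004\,t_1$. All other channels are free or have a hard core, and do not bind.

For the physical JJ shell, $N=6$ and $\mathcal D=9$, so $\eta=1$. The J=0 and J=2 pairs have a hard core, while J=4 pairs are free at first order. The sign is decided at second order, by an expansion like that of Ref. [13].

A site can leave the lowest states only by losing an electron, and can return only by regaining one. Hence

$$H^{(2)}=-\frac{t^2}{T_0}\sum_{j\mu\nu}W^j_{\nu\mu}\,\bar c_{j\nu}\bar c^\dagger_{j\mu},\qquad W_{\nu\mu}=c^\dagger_\nu\,e^{-1}c_\mu.\tag{23}$$

Here $\bar c_j$ is the sum of the projected operators on the $\zeta$ neighbors of $j$. The quantity $e$ is the excitation energy in units of $T_0$, and states with $e=0$ are omitted. We need $W$ for each occupancy.

*A pair.* Of the total weight 6 for removing an electron, 2/3 stays in the lowest states and the rest has $e=1$. The trace $\sum_\mu W_{\mu\mu}$ is $a_2=16/3$.

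*One carrier.* By Eq. 20, the $q=2$ eigenstate built on $O_{KQ}$ has $e=1-r_K$. Its overlap with $c_\mu|\kappa\rangle$ is $\sqrt{1+r_K}\,(O_{KQ})^*_{\kappa\mu}$. These overlaps exhaust the total weight, which is 5. The two-body operator $\mathcal W_{\kappa'\mu,\kappa\nu}=\langle\kappa'|W_{\nu\mu}|\kappa\rangle$ thus has the eigenvalues

$$\mathcal W_J=\frac{(-1)^{J+1}}6\sum_{K\ge1}(2K+1)r_{JK}\frac{1+r_K}{1-r_K}.\tag{24}$$

For $J=0,\dots,5$ these are 1.5054, 0.5494, 1.3881, 0.5337, 0.4628 and 0.6571. Expanding $\mathcal W=\sum\omega_K\Omega_K$,

$$36\,\omega_K=\sum_J(2J+1)r_{JK}\mathcal W_J=25.223,\ -2.942,\ 2.233,\ 1.233,\ -1.032,\ -2.446 .$$

The trace is $a_1=6\omega_0=4.2038$. On a neighbor holding the other carrier, the projected $c_\nu c^\dagger_\mu$ has the matrix elements of $\frac23P$. Contracting it with $\mathcal W$ by Eq. 3 gives $Y/3$ in the J=4 channel, where $Y=3\sum_{K\ge0}m_K\omega_K=2.4440$.

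*The singlet.* Here $W_{\nu\mu}=a_0\delta_{\nu\mu}$. Eq. 20 is now a 3×3 matrix, labeled by the angular momentum $J=0,2,4$ of the two holes. Recoupling gives

$$(\Phi_1)_{JJ'}=\frac{\sqrt{(2J+1)(2J'+1)}}{36}\,\tau_{JJ'},\qquad\tau_{JJ'}=\sum_K(2K+1)r_Kr_{JK}r_{J'K},$$

$$(\tau_{00},\tau_{02},\tau_{04},\tau_{22},\tau_{24},\tau_{44})=\Big(-6,\ 3,\ 1,\ \tfrac{51}{245},\ \tfrac{76}{49},\ -\tfrac{15}{49}\Big).$$

We have $c_\mu|S\rangle=\mathcal PB^\dagger|z\rangle/\sqrt{2s}$, where $|z\rangle$ is the f¹–hole singlet with the hole $\mu$ added. Its squared norm is 5/6 and its components are proportional to $\sqrt{2J+1}$. Therefore

$$a_0=\frac12\Big\langle z\Big|\frac{1+2\Phi_1}{2-2\Phi_1}\Big|z\Big\rangle=\frac{\sum_J(2J+1)\xi_J-10}{24},\qquad36\,\xi_J-\sum_{J'}(2J'+1)\tau_{JJ'}\xi_{J'}=36 .$$

The solution is $(\xi_0,\xi_2,\xi_4)=(8790,8574,6614)/5029$, so $a_0=0.50454$.

We now take the expectation of Eq. 23 for a J=4 pair at zero momentum, and subtract the vacuum and one-carrier energies. The projected $\sum_\mu c_\mu c^\dagger_\mu$ on a neighbor counts its holes and is linear in the carrier number. Hops around a singlet site are those of free particles, since $\eta=1$. Three terms remain: both carriers on $j$, one on $j$ and one on a neighbor, and one on $j$ while the other hops between two neighbors. In that order they give the scattering amplitude

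$$U_4=-\frac{t^2}{3T_0}\Big[\zeta(a_2-2a_1+6a_0)+2\zeta(Y-a_1+3a_0)-2\zeta(\zeta-1)(\mathcal W_4-a_0)\Big].$$

Inserting the values above,

$$\boxed{U_4=\frac{\zeta t^2}{3T_0}\,(0.623-0.0834\,\zeta)}\tag{25}$$

**At the physical JJ degeneracy, J=4 carriers attract for $\zeta\ge8$.** This includes the bcc and fcc lattices, and the hcp lattice formed by the uranium atoms in UPt₃. The J=4 scattering length is then negative, which is the usual condition for a dilute Fermi gas to pair.

## V. Future Directions

The results above are the leading terms of systematic expansions, in $1/M$ or in $t/I$, and we have not bounded the remainders. Neither expansion covers a wide band at the physical $M$. In particular, the magnitudes from Eq. 17 should not be extrapolated to $M=1$. Eq. 25 shows that the J=4 attraction is delicate there, and the $1/M$ correction is the natural next step.

We have also left out intermediate coupling, crystal fields, and real f²–f³ valence fluctuations. Nor have we determined how large the multiplet splitting must be. Selecting $E_{2u}$ among the J=4 states of UPt₃, or estimating $T_c$, would need band wavefunctions in Eq. 18, with the mixing between J=4 and the repulsive J=2 channel retained.

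Within these limits, Hund's rule pairing follows from a purely repulsive Coulomb interaction. So does the preference for f² over f¹ ions that motivated Ref. [1].

## References

1. M. R. Norman, Phys. Rev. B **50**, 6904 (1994), cond-mat/9403018; see also cond-mat/9305008.
2. T. Takimoto, Phys. Rev. B **62**, R14641 (2000); T. Nomoto, K. Hattori, and H. Ikeda, arXiv:1607.02716; R. Tazai and H. Kontani, arXiv:1807.11427.
3. M. Roig et al., arXiv:2204.03496.
4. J. E. Han, cond-mat/0401104; S. Hoshino and P. Werner, Phys. Rev. Lett. **115**, 247001 (2015).
5. K. Hattori, S. Yotsuhashi, and K. Miyake, cond-mat/0505467.
6. K. Hattori, T. Nomoto, T. Hotta, and H. Ikeda, arXiv:1708.01900.
7. T. Hazra and P. Coleman, arXiv:2205.13529.
8. A. Yoshimori, Prog. Theor. Phys. **55**, 67 (1976); P. Nozières and A. Blandin, J. Physique **41**, 193 (1980); Y. Nishikawa, D. J. G. Crow, and A. C. Hewson, arXiv:1005.5113.
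9. Y.-J. Wang, G.-D. Zhou, S.-Y. Peng, B. Lian, and Z.-D. Song, Phys. Rev. Lett. **133**, 146001 (2024).
10. M. Lavagna, A. J. Millis, and P. A. Lee, Phys. Rev. Lett. **58**, 266 (1987).
11. O. Gunnarsson and K. Schönhammer, Phys. Rev. B **28**, 4315 (1983); **31**, 4815 (1985); N. E. Bickers, Rev. Mod. Phys. **59**, 845 (1987).
12. Y. Yafet, C. M. Varma, and B. A. Jones, Phys. Rev. B **32**, 360 (1985); A. C. Nunes, J. W. Rasul, and G. A. Gehring, J. Phys. C **19**, 1017 (1986); N. Read, K. Dharamvir, J. W. Rasul, and D. M. Newns, J. Phys. C **19**, 1597 (1986).
13. V. Crépel and L. Fu, Sci. Adv. **7**, eabh2233 (2021); D. Kim and Y.-H. Zhang, arXiv:2611.33286.
14. G. Källén and W. Pauli, Dan. Mat. Fys. Medd. **30**, No. 7 (1955).
15. J. E. Hirsch and F. Marsiglio, Phys. Rev. B **39**, 11515 (1989).

**Table 1.** The coefficients $r_{JK}$ for $j=5/2$. The J=4 row is $r_K$.

| J | K=0 | 1 | 2 | 3 | 4 | 5 |
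|---|---|---|---|---|---|---|
| 0 | 1 | −1 | 1 | −1 | 1 | −1 |
| 1 | 1 | −31/35 | 23/35 | −11/35 | −1/7 | 5/7 |
| 2 | 1 | −23/35 | 1/10 | 29/70 | −1/2 | −5/14 |
| 3 | 1 | −11/35 | −29/70 | 79/210 | 19/42 | 5/42 |
| 4 | 1 | 1/7 | −1/2 | −19/42 | −1/6 | −1/42 |
| 5 | 1 | 5/7 | 5/14 | 5/42 | 1/42 | 1/462 |

**Table 2.** Coefficients of the ground multiplet. In general $r_K=[1-K(K+1)/j]\prod_{i=1}^K(d-i)/(d+i)$. For $j=3$ we also use $r_{J1}=J(J+1)/24-1$, and $r_{J3}=-1,\,-1/2,\,1/6$ for $J=0,1,2$.

| K | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\sigma_K$ (JJ) | 0.0714 | 0.8333 | 0.9863 | 0.2143 | 0.0061 | |
| $r_K$ (LS) | 1/4 | −5/12 | −1/2 | −17/66 | −3/44 | −1/132 |
| $\sigma_K$ (LS) | 0.2500 | 0.6127 | 1.1667 | 0.4748 | 0.0479 | 0.0007 |
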